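\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label={\textnormal{(\arabic*)}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Acal}{\mathcal{A}}
\DeclareMathOperator{\Bits}{Bits}
\DeclareMathOperator{\chr}{char}

\title{Dual matroids of 2-complexes --\\ beyond simple connectedness and locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use dual matroids to characterise the 2-dimensional simplicial complexes that embed in a homology 3-sphere, and we show that the criterion can be tested in polynomial time.
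For complexes with free fundamental group it characterises embeddability in 3-space.
This extends Carmesin's 3-dimensional Whitney criterion from simply connected local complexes to all complexes.
\end{abstract}

\section{Introduction}

By a theorem of Whitney \cite{Whitney}, the planar graphs are exactly those with a graphic dual matroid. Carmesin \cite{revisited} lifted this by one dimension. For a field $k$, the edge/face incidence matrix of a 2-complex $C$ defines a matroid on its faces, the $k$-dual matroid. If $C$ is simply connected and $k$-local (meaning that this matroid restricts to the dual matroids of the link graphs), then $C$ embeds in 3-space precisely when this matroid is graphic. What is the right statement for an arbitrary 2-complex? It has to take three phenomena into account.

\begin{enumerate}
\item The dual matroid only sees homology, so the natural ambient spaces are homology 3-spheres. Unless $\mathrm{P}=\mathrm{NP}$, no efficiently testable criterion characterises embeddability in $\Sbb^3$ itself, even for local complexes with graphic dual matroid; see Proposition~\ref{hard}.
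\item In the dual graph of an embedding, certain sets of faces are connected, such as the faces at a vertex \cite{IV}. This need not hold in other graphs with the same matroid.
\item Homology spheres are orientable. This ties together distant parts of the dual graph by parity conditions, which no connectivity condition detects; see Example~\ref{tripod}.
\end{enumerate}

We show that this list is complete. Call a digraph on the faces of $C$ \emph{coherent} with $C$ if the faces at each vertex are connected in it, and the link graphs have compatible plane embeddings in which the faces around each edge form a closed walk. A \emph{pinned matroid} is a represented matroid together with sets that are required to be connected, and linear equations over $\Fbb_2$ that govern at which ends of certain edges certain loops sit. It is \emph{graphic} if some digraph realising the matroid meets these requirements. From $C$ we construct in polynomial time a \emph{pinned dual matroid}, which extends the $\Qbb$-dual matroid. The construction involves choices, and any outcome will do. Precise definitions are in Sections~\ref{basics} and~\ref{pinned}.

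\begin{thm}\label{main}
For every field $k$ and every finite 2-dimensional simplicial complex $C$, the following are equivalent.
\begin{enumerate}
\item $C$ embeds in a $k$-homology 3-sphere;
\item the $k$-dual matroid of $C$ is the cycle matroid of a digraph coherent with $C$;
\item the dual matroids of $C$ over $k$ and over $\Qbb$ have the same rank, and the pinned dual matroid of $C$ is graphic.
\end{enumerate}
If the components of $C$ have free fundamental groups, then these conditions hold if and only if $C$ embeds in 3-space.
\end{thm}

Condition (2) is close to the topology, and it asks for a match between two exponentially large families: the graphs of the matroid and the embeddings of the links. The main work is to pass to (3), where the links have disappeared, and then to turn (3) into linear algebra. This yields the following.

\begin{thm}\label{alg}
Let $R$ be $\Zbb$ or a field. It can be decided in polynomial time whether a 2-dimensional simplicial complex embeds in some $R$-homology 3-sphere. In particular, embeddability in 3-space can be decided in polynomial time for complexes known to have free fundamental group.
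\end{thm}

For local complexes the criterion simplifies.

\begin{thm}\label{local}
Let $k$ be a field and let $C$ be a $k$-local 2-dimensional simplicial complex.
\begin{enumerate}
\item Let $\chr k\neq2$. Then $C$ embeds in a $k$-homology 3-sphere if and only if its $k$-dual matroid is the cycle matroid of a graph in which the faces at each vertex and at each edge of $C$ form a connected set.
\item Let $H_1(C;k)=0$, or let $\chr k\neq 2$ and all link graphs be 2-connected. Then $C$ embeds in a $k$-homology 3-sphere if and only if its $k$-dual matroid is graphic.
\end{enumerate}
\end{thm}

The restriction on the characteristic is necessary; see Example~\ref{rp2}. As the trivial group is free, Carmesin's criterion is the simply connected case of Theorem~\ref{local}(2).

\medskip
{\bf Related results.}
Connectivity constraints on dual graphs were introduced by Carmesin \cite{IV}, in order to treat complexes obtained from simply connected ones by identifying vertices or edges. With this application in view, Turner \cite{Turner} recently studied the obstructions to realising a matroid under such constraints and proved that realisability can be decided in polynomial time. Our Lemma~\ref{affine} adds the parity conditions. Like Turner, we first reduce to connected matroids and then work with 2-separations. Geelen and Gerards \cite{GG} earlier described graphicness by linear equations over $\Fbb_2$.

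Tonkonog \cite{Tonkonog} determined which 3-manifolds embed in homology spheres. He deduced that the problem in Theorem~\ref{alg} is decidable, by running through all thickenings of the complex. As far as we know, no polynomial algorithm was available. Embeddability in \emph{some} orientable 3-manifold can be tested in polynomial time by a theorem of Fulek and T\'oth \cite{FT}, which builds on ideas of Carmesin \cite{memoir}; this settles the case $H_1(C;R)=0$. In Section~\ref{reduce} we use their operations on link graphs, with a potential adapted from Bl\"asius, Fink and Rutter \cite{BFR}. The new point there is that the dual graph can be carried through these operations at the cost of connectivity constraints only. Embeddability in $\Sbb^3$ is decidable \cite{MSTW} and NP-hard \cite{MRST}.

Section~\ref{basics} fixes the terminology. Section~\ref{topology} contains the topological arguments, and Theorem~\ref{local} is proved in Section~\ref{seclocal}. In Section~\ref{pinned} we derive Theorems~\ref{main} and~\ref{alg} from two combinatorial lemmas, which are proved in Sections~\ref{reduce} and~\ref{solve}. Section~\ref{concluding} discusses sharpness.

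Our references are \cite{Oxley} for matroids, \cite{MT} for embedded graphs and \cite{Hempel} for 3-manifolds.

\section{Basics on complexes and labelled graphs}\label{basics}

A \emph{complex} is a finite 2-dimensional simplicial complex $C=(V,E,F)$. Embeddings in 3-manifolds may be taken piecewise linear \cite{Bing}. We assume that every vertex and edge lies in a face; attaching new triangles achieves this and does not affect embeddability. For a vertex or edge $x$, let $F_x$ be the set of faces containing $x$. The \emph{link graph} $L(v)$ has the edges at $v$ as its vertices and $F_v$ as its edge set, with the incidences of $C$. An \emph{$R$-homology sphere} is a closed connected orientable 3-manifold $S$ with $H_1(S;R)=0$. We write $b_i(\,\cdot\,;k)$ for Betti numbers.

Fix directions of the edges and orientations of the faces. The \emph{incidence vector} $\delta_e\in\{0,\pm1\}^F$ of an edge $e$ lists the coefficients of $e$ in the boundaries of the faces. Let $B_k\subseteq k^F$ be the span of these vectors. The circuits of the \emph{$k$-dual matroid} $M_k^*(C)$ are the minimal nonempty supports of vectors in $B_k$. Its rank is $|F|-\dim B_k=b_2(C;k)$. The complex is \emph{$k$-local} if for each $v$ the restriction of $M_k^*(C)$ to $F_v$ is the dual of the cycle matroid of $L(v)$.

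Graphs may have loops and parallel edges. An edge set is \emph{connected} if together with its endvertices it forms a connected graph. A \emph{dart} is an edge with a direction. A \emph{rotator} at a vertex is a cyclic order of the darts leaving it, and a \emph{rotation system} consists of a rotator at each vertex. It is \emph{planar} if it lists the anticlockwise orders of an embedding in the oriented 2-sphere. Disjoint sets $A$ and $B$ \emph{cross} in a cyclic order if it contains a pattern $a,b,a',b'$ with $a,a'\in A$ and $b,b'\in B$. We use the following standard facts.

\begin{enumerate}[label=(P\arabic*)]
\item A rotation system is planar if and only if it is planar on every block and the darts of two blocks never cross in a rotator.
\item The following operations do not change whether a rotation system is planar: contracting a non-loop edge; deleting a bridge; replacing a bond $\{ab,cd\}$, where $a$ and $c$ are on the same side, by the edges $ac$ and $bd$.
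\item A 3-connected graph has either no planar rotation system or exactly two, which are reverse to each other.
\end{enumerate}

A walk in a digraph $G$ may use an edge $f$ forwards or backwards. We call these two \emph{steps} $f$ and $\bar f$, and identify them if $f$ is a loop. Each step has a tail and a head. A \emph{labelling} of a graph $L$ is a map $\lambda$ from its darts to the steps of $G$ that commutes with reversal. A rotation system of $L$ \emph{follows} $G$ if the labels of each rotator form, in this order, a closed walk of $G$. A \emph{colouring} of an embedding of $L$ in $\Sbb^2$ assigns a vertex of $G$ to each region, so that each dart $d$ has the tail of $\lambda(d)$ on its right and the head of $\lambda(d)$ on its left.

\begin{lem}\label{colour}
Let $\Sigma$ be a planar rotation system of a labelled graph $L$ without isolated vertices. Then $\Sigma$ is induced by an embedding that has a colouring if and only if $\Sigma$ follows $G$ and the set of labels is connected in $G$.
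\end{lem}

\begin{proof}
Given a colouring, we read off a closed walk when going round a vertex. Moreover the colouring maps the dual graph of the embedding, which is connected, onto the subgraph formed by the labels.

Conversely, embed each component of $L$ in its own sphere. As $\Sigma$ follows $G$, consecutive darts on the boundary of a region prescribe the same colour for it. So these embeddings have colourings. As the set of labels is connected, we can order the components so that each but the first shares a colour with an earlier one. Now take connected sums of the spheres inside regions of equal colour.
\end{proof}

Let $G$ be a digraph with edge set $F$. We label the link graphs as follows. If the boundary of $f$ leaves $v$ along $e$ and enters $v$ along $e'$, then the dart of $L(v)$ from $e$ to $e'$ gets the label $f$. For an edge $e=vw$, the darts leaving $e$ in $L(v)$ and in $L(w)$ both correspond to $F_e$, and corresponding darts have reverse labels. A \emph{planar rotation system of $C$} consists of planar rotation systems of all link graphs such that the two rotators at each edge of $C$ are reverse. We say that $G$ is \emph{coherent} with $C$ if $G$ is connected, every $F_v$ is connected in $G$, and some planar rotation system of $C$ follows $G$.

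\section{Constructing homology spheres}\label{topology}

Here we prove the equivalence of (1) and (2) in Theorem~\ref{main}, and the statement on free groups.

First we recall the \emph{thickening} of a planar rotation system \cite{Neuwirth,Skopenkov}. For each vertex $v$ take an oriented ball, and embed $L(v)$ in its boundary with the given rotators. For each edge $e$ attach an orientable 1-handle at the two copies of $e$. As the rotators are reverse, corresponding darts can be joined by disjoint arcs along the handle. Each face $f$ now gives a simple closed curve $\gamma_f$, directed by its three darts labelled $f$, and these curves are disjoint. Attach a 2-handle along each of them. The result is a compact orientable 3-manifold containing $C$ as a deformation retract.

The next lemma is due to Tonkonog \cite{Tonkonog}. We include a short proof.

\begin{lem}\label{fill}
Let $N$ be a compact connected orientable 3-manifold whose boundary has total genus $g\geq b_1(N;k)$. Then $N$ embeds in a $k$-homology sphere. If $k=\Qbb$ and $H_1(N;\Zbb)$ is torsion-free, then $N$ embeds in a $\Zbb$-homology sphere.
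\end{lem}

\begin{proof}
We use induction on $g$. If $g=0$, cap off the boundary with balls. Otherwise let $T$ be a boundary component of positive genus. Over any field, the intersection form vanishes on the kernel of $H_1(\partial N)\to H_1(N)$. So of two simple closed curves on $T$ that cross exactly once, one is nonzero in $H_1(N;k)$. Attaching a 2-handle along it lowers both $g$ and $b_1(N;k)$ by one.

In the torsion-free case, the same argument shows that $H_1(T;\Zbb)\to H_1(N;\Zbb)$ is nonzero modulo every prime. By the Smith normal form, some primitive class has a primitive image. Represent it by a nonseparating simple closed curve and attach the handle there. Then the first homology stays torsion-free.
\end{proof}

\begin{lem}\label{rank}
If $G$ is coherent with $C$, then $|V(G)|-1\leq b_2(C;\Qbb)\leq b_2(C;k)$. The cycle matroid of $G$ is $M_k^*(C)$ if and only if $|V(G)|-1=b_2(C;k)$.
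\end{lem}

\begin{proof}
The labels around $e$ form a closed walk, so $\delta_e$ is a circulation of $G$. Hence for every field $k$ the space $B_k$, of dimension $|F|-b_2(C;k)$, lies in the space of $k$-circulations, of dimension $|F|-|V(G)|+1$. This gives the first inequality and the second sentence. The second inequality holds by universal coefficients.
\end{proof}

\begin{lem}\label{criterion}
A complex $C$ embeds in a $k$-homology sphere if and only if $M_k^*(C)$ is the cycle matroid of a digraph coherent with $C$.
\end{lem}

\begin{proof}
Let $C$ lie in an oriented $k$-homology sphere $S$. Let $G$ be the dual graph, whose vertices are the components of $S\setminus C$, with its edges directed by the orientations of the faces and of $S$. It is connected, and it has $b_2(C;k)+1$ vertices by Alexander duality. Small spheres around the vertices of $C$ give a planar rotation system, and their regions are coloured by the components containing them. Now apply Lemmas~\ref{colour} and~\ref{rank}.

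Conversely, let $G$ be coherent with $C$ and have cycle matroid $M_k^*(C)$. The faces of each component of $C$ form a subgraph of $G$ with the same properties for that component. So by taking connected sums we may assume that $C$ is connected. Build a thickening $N$ from the coloured embeddings given by Lemma~\ref{colour}. Two regions that are joined along a 1-handle lie on the same side of some $\gamma_f$, and so have the same colour. Thus each component of $\partial N$ has a well-defined colour. All colours occur, so $\partial N$ has $c\geq |V(G)|=b_2(C;k)+1$ components. If $g$ is its total genus, then $\chi(\partial N)=2\chi(N)$ gives
\[
c-g=1-b_1(C;k)+b_2(C;k).
\]
Hence $g\geq b_1(N;k)$, and Lemma~\ref{fill} applies.
\end{proof}

\begin{cor}\label{coeff}
A complex $C$ embeds in a $k$-homology sphere if and only if it embeds in a $\Qbb$-homology sphere and $b_2(C;k)=b_2(C;\Qbb)$. It embeds in a $\Zbb$-homology sphere if and only if it embeds in a $\Qbb$-homology sphere and $H_1(C;\Zbb)$ is torsion-free.
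\end{cor}

\begin{proof}
The first statement follows from Lemmas~\ref{rank} and~\ref{criterion}. Applied to all fields $\Fbb_p$, it shows that a complex in a $\Zbb$-homology sphere has no torsion in $H_1$. For the converse, use the second part of Lemma~\ref{fill} at the end of the previous proof.
\end{proof}

\begin{lem}\label{free}
If $C$ embeds in a $k$-homology sphere and its components have free fundamental groups, then $C$ embeds in $\Sbb^3$.
\end{lem}

\begin{proof}
Let $N$ be a regular neighbourhood of a component. Its prime summands have free fundamental groups. Those with trivial group are balls or 3-spheres by Perelman's theorem \cite{MorganTian}. The others are handlebodies or $\Sbb^1\times\Sbb^2$ \cite[Chapter~5]{Hempel}. The last case does not occur, as every 2-sphere in a $k$-homology sphere separates. So each summand embeds in $\Sbb^3$, and hence so does $N$. Finally, place the components of $C$ in disjoint balls.
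\end{proof}

\section{Local complexes}\label{seclocal}

This section is devoted to Theorem~\ref{local}. We use the theorem of Brylawski and Lucas that binary matroids are uniquely representable \cite[Section~6.6]{Oxley}: if two subspaces of $k^F$ have as minimal supports the circuits of the same binary matroid, then they differ by a scaling of the coordinates.

\begin{lem}\label{sign}
Let $\chr k\neq2$. Let $\mathcal S$ be a set of $\{0,\pm1\}$-vectors, each of which has a cycle of a graph $G$ as its support. Assume that the minimal supports in the $k$-span of $\mathcal S$ are the cycles of $G$. Then $G$ has an orientation in which all members of $\mathcal S$ are integer circulations.
\end{lem}

\begin{proof}
Orient $G$ arbitrarily. There are nonzero $c_f\in k$ such that $(c_fx_f)_f$ is a $k$-circulation for each $x\in\mathcal S$. The entries of a circulation on a cycle agree up to sign. So $c_f=\pm c_g$ whenever $f$ and $g$ lie in the support of a common member of $\mathcal S$. Rescaling on each class of the equivalence relation this generates, we may assume that all $c_f$ are $\pm1$. Reverse the edges with $c_f=-1$. Now each $x\in\mathcal S$ is a $k$-circulation. Its integer excess at a vertex is $0$ or $\pm2$, and hence is $0$.
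\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The conditions are necessary by Lemma~\ref{criterion}, since closed walks are connected. For the converse let $G$ be a graph with cycle matroid $M=M_k^*(C)$. By identifying vertices of different components we make $G$ connected.

Let $e$ be an edge at $v$. The blocks of $L(v)$ partition $F_e$ into bonds of $L(v)$, which we call the \emph{petals} of $e$. By locality the petals are cycles of $G$, and they are the components of the restriction of $M$ to $F_e$. So both endvertices of $e$ define the same petals. A \emph{petal vector} is the restriction of $\delta_e$ to a petal. The vectors $\delta_e$ with $e\ni v$ span the cut space of $L(v)$ over any field, and their petal vectors are signed bonds with the same span. In particular all petal vectors together span $B_k$.

\begin{sublem}
If $\chr k\neq2$ or $H_1(C;k)=0$, then $G$ has an orientation in which all petal vectors are integer circulations.
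\end{sublem}

\begin{proof}
If $\chr k\neq2$, this is Lemma~\ref{sign}. Otherwise $H^1(C;\Fbb_2)=0$. Encode orientations by vectors over $\Fbb_2$. Each petal has exactly two orientations that make its vector a circulation, and they are opposite; call them \emph{good}. By Lemma~\ref{sign} over $\Qbb$, each set $F_v$ has an orientation $o_v$ that is good on the petals of all edges at $v$. For each edge $e$ fix an orientation $o_e$ of $F_e$ that is good on its petals.

Order the blocks of $L(v)$ so that each meets the union of the earlier ones in at most one vertex. Reversing $o_v$ on blocks in this order where necessary, we make $o_v+o_e$ constant on $F_e$ for all $e\ni v$. Then for each edge $e=vw$ the vector $o_v+o_w$ has a constant value $\omega(e)$ on $F_e$. Evaluating at a face $f$ shows that $\omega$ sums to zero over the three edges of $f$. So $\omega$ is a cocycle, and there is $\eta\colon V\to\Fbb_2$ with $\omega(vw)=\eta(v)+\eta(w)$. The orientations $o_v+\eta(v)$ agree on common faces, and together they orient $G$ as desired.
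\end{proof}

In this orientation each petal has a unique cyclic order that is a closed walk. These orders give each block $H$ of $L(v)$ a rotation system that follows $G$. As in Lemma~\ref{colour}, each of its facial walks has a colour, and both ends of every label occur as colours. By locality $E(H)$ has rank $|E(H)|-|V(H)|+1$ in $M$, so it covers at least $|E(H)|-|V(H)|+2$ vertices of $G$. There are at least that many facial walks, so the rotation system of $H$ is planar by Euler's formula.

Build a cyclic order of $F_e$ by inserting its petals one after the other, each as an interval. Use it at one end of $e$ and its reverse at the other. No two petals cross, so by (P1) this is a planar rotation system of $C$. If $H_1(C;k)=0$, apply Lemma~\ref{fill} to the components of a thickening, and we are done.

Now assume that all sets $F_v$ and $F_e$ are connected in $G$. Then we can order the petals of $e$ so that each shares a vertex of $G$ with an earlier one, and insert it at a visit to that vertex. The resulting rotators are closed walks. So $G$ is coherent with $C$, and Lemma~\ref{criterion} applies. Finally, if the link graphs are 2-connected, then $M$ restricts to a connected matroid on each $F_v$ and each $F_e$. So these sets are connected in every choice of $G$.
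\end{proof}

\section{Pinned matroids}\label{pinned}

A \emph{configuration} is a map $\phi$ from a finite set $U$ of \emph{elements} to a rational vector space. It represents a matroid, whose loops are the elements with $\phi(f)=0$. A \emph{realisation} of $\phi$ is a connected digraph with edge set $U$ whose rational circulations are exactly the linear dependencies of $\phi$. Put $\phi(\bar f)=-\phi(f)$. The \emph{sum} of a family of steps is the sum of their vectors. The following facts are immediate, the last from Euler's theorem on closed trails.

\begin{enumerate}[label=(R\arabic*)]
\item The sum of a walk depends only on its first and last vertex. It is zero if and only if the walk is closed.
\item Adding an edge from the first to the last vertex of a walk with sum $w$ gives a realisation of $\phi$ extended by $w$. Deleting an element spanned by the others leaves a realisation of the rest.
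\item A family of steps with sum zero can be arranged into a closed walk if and only if it is connected. In particular, two steps with the same vector form a connected set if and only if they have the same tail and the same head.
\end{enumerate}

Let $\Xcal$ be a family of nonempty subsets of $U$, called \emph{constraints}. A realisation is \emph{admissible} if all constraints are connected in it. A \emph{pin} is a constraint $\{\ell,g\}$ consisting of a loop $\ell$ and a non-loop $g$. In an admissible realisation, its \emph{bit} is $0$ if $\ell$ sits at the tail of $g$, and $1$ if it sits at the head. Let $\Bits(\phi,\Xcal)$ be the set of bit vectors of admissible realisations.

A \emph{pinned matroid} is a triple $(\phi,\Xcal,\Acal)$, where $\Acal$ is an affine space of bit vectors, given by linear equations over $\Fbb_2$. Affine spaces may be empty. The pinned matroid is \emph{graphic} if $\Acal$ meets $\Bits(\phi,\Xcal)$. The next two sections establish the following lemmas.

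\begin{lem}\label{construct}
From a complex $C$ one can construct in polynomial time a pinned matroid that is graphic if and only if $M^*_\Qbb(C)$ is the cycle matroid of a digraph coherent with $C$.
\end{lem}

The outcome of this construction is what we call the \emph{pinned dual matroid} of $C$.

\begin{lem}\label{affine}
The set $\Bits(\phi,\Xcal)$ is an affine space over $\Fbb_2$, and equations for it can be computed in polynomial time.
\end{lem}

\begin{proof}[Proof that Lemmas~\ref{construct} and~\ref{affine} imply Theorems~\ref{main} and~\ref{alg}]
Conditions (1) and (2) of Theorem~\ref{main} are equivalent by Lemma~\ref{criterion}. By that lemma and Lemma~\ref{construct}, the pinned dual matroid is graphic if and only if $C$ embeds in a $\Qbb$-homology sphere. So (1) and (3) are equivalent by Corollary~\ref{coeff}. The statement on free groups is Lemma~\ref{free}.

By Lemma~\ref{affine}, Gaussian elimination decides whether the pinned dual matroid is graphic. The further conditions in Corollary~\ref{coeff} can be read off from the Smith normal form of the incidence matrix, which is computable in polynomial time \cite{KB}. This proves Theorem~\ref{alg}.
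\end{proof}

\section{Constructing the pinned dual matroid}\label{reduce}

To prove Lemma~\ref{construct}, we simplify the link graphs until all degrees are at most three. The intermediate objects need not come from complexes, so we work in the following setting.

A \emph{link system} consists of a configuration $\phi$, a family $\Xcal$ of constraints, a loopless graph $L$ without isolated vertices that is labelled by steps of $\phi$, and a set of pipes. A \emph{pipe} is a pair of distinct vertices of $L$ with a bijection between the darts leaving them. We require that
\begin{enumerate}[label=(L\arabic*)]
\item the labels of the darts leaving any vertex have sum zero;
\item darts matched by a pipe have reverse labels;
\item the pipes are disjoint, and they cover all vertices of degree at least three.
\end{enumerate}
By (L1), the labels of the darts leaving any \emph{set} of vertices have sum zero. A \emph{solution} consists of an admissible realisation $G$ and a planar rotation system of $L$ that follows $G$, such that the rotators at the two ends of each pipe are reverse. Two link systems are \emph{equivalent} if both or neither have a solution.

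In the link system of $C$, the vector $\phi(f)$ is the class of the face $f$ in $\Qbb^F/B_\Qbb$, the constraints are the sets $F_v$, the graph $L$ is the disjoint union of the link graphs, and the pipes are the edges of $C$. By the proof of Lemma~\ref{rank}, it has a solution if and only if $M^*_\Qbb(C)$ is the cycle matroid of a digraph coherent with $C$.

A component $K$ of $L$ is \emph{parallel} with \emph{poles} $u$ and $u'$ if it is an edge-disjoint union of strands. Here a \emph{strand} is either an edge $uu'$, or a component of $K-u-u'$ that sends exactly one edge to each pole, together with these two edges.

\begin{lem}\label{dichotomy}
Let $u$ be a vertex of maximum degree $\Delta\geq4$ in $L$ that is not a cutvertex. Then either $u$ is a pole of a parallel component, or we can find in polynomial time a set $A$ of darts leaving $u$, with $2\leq|A|\leq\Delta-2$, that is an interval in every planar rotation system.
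\end{lem}

\begin{proof}
In the component of $u$, replace $u$ by $\Delta$ leaves, one for each dart. The resulting graph $K$ is connected. Suppose that a set $A$ of these leaves and its complement lie in disjoint connected subgraphs of $K$. Then $A$ is an interval in every planar rotation system, since otherwise two cycles would cross at $u$ and be disjoint elsewhere.

Take a minimal tree in $K$ containing the $\Delta$ leaves. If it has two vertices of degree at least three, deleting an edge between them gives two such subgraphs. Otherwise it is a subdivided star with $\Delta$ legs and some centre $u'$. If $K-u'$ contains a path between two legs, take a shortest such path. This path with its two legs, without $u'$, is one subgraph, and the other legs with $u'$ form the second. In the remaining case the legs lie in different components of $K-u'$. By the maximality of $\Delta$, every edge at $u'$ lies on a leg. So $u$ and $u'$ are the poles of a parallel component.
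\end{proof}

We now describe three operations. In each of them, darts keep their labels when their endvertices are replaced.

\medskip
{\bf Stretching.}
Let $uv$ be a pipe, and let $A$ be a set of darts at $u$ as in Lemma~\ref{dichotomy}. Split $u$ into adjacent vertices $u_1$ and $u_2$, where $u_1$ receives $A$ and $u_2$ the other darts. Split $v$ into $v_1$ and $v_2$ correspondingly. Add an element $h$ whose vector is the sum of the labels of $A$, and give the label $h$ to the new darts $u_2u_1$ and $v_1v_2$. Replace the pipe by pipes $u_1v_1$ and $u_2v_2$, in which the new darts are matched with each other.

\begin{lem}
Stretching gives an equivalent link system.
\end{lem}

\begin{proof}
Conditions (L1)--(L3) are clear. In a solution of the old system $A$ is an interval, so its labels form a walk. Add $h$ to $G$ by (R2), and split the two rotators along the interval. By (P2) this is a solution of the new system. Conversely, given a solution of the new system, contract the two new edges of $L$ and delete $h$ from $G$. The closed walks at $u_1$ and $u_2$ merge into a closed walk at $u$, and the rotator at $v$ is its reverse.
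\end{proof}

{\bf Joining.}
Let $uv$ be a pipe between two cutvertices. Use the pipe to identify the darts at $u$ and those at $v$ with one set $D$. The blocks at $u$ partition $D$ into classes $A_1,\dots,A_m$, and those at $v$ partition it into classes $B_1,\dots,B_n$. Replace $u$ by vertices $u_i$ receiving $A_i$, and $v$ by vertices $v_j$ receiving $B_j$. Add a new bipartite graph $H$ with vertices $a_1,\dots,a_m,b_1,\dots,b_n$ and edge set $D$, in which $d\in A_i\cap B_j$ joins $a_i$ to $b_j$. Its dart leaving $b_j$ gets the label that $d$ had at $u$. Replace the pipe $uv$ by the pipes $u_ia_i$ and $v_jb_j$. Finally, add the set of elements that label $D$ as a constraint.

\begin{lem}
Joining gives an equivalent link system.
\end{lem}

\begin{proof}
Each class consists of all darts entering a component of $L-u$ or of $L-v$, so its labels have sum zero. This gives (L1), and (L2) and (L3) are clear.

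Take a solution of the old system, with rotator $\sigma$ at $u$. The new constraint is connected, as $\sigma$ gives a closed walk. Give the $u_i$ and $v_j$ the rotators induced from $u$ and $v$. By (P1), no two classes $A_i$ cross in $\sigma$. So the darts between consecutive members of $A_i$ form a union of classes. Their labels form a walk of sum zero, which is closed by (R1). Hence the rotator at $u_i$ gives a closed walk, and likewise at $v_j$. Now place $D$ on the equator of a sphere in the order $\sigma$. Draw the classes $B_j$ as disjoint stars in the hemisphere on the left of the equator, and the classes $A_i$ as disjoint stars in the other. This embeds $H$ with the rotators that the new pipes require.

Conversely, take a solution of the new system. By the new constraint and Lemma~\ref{colour}, the rotation system of $H$ is induced by a coloured embedding in $\Sbb^2$. Consider compact subsurfaces of $\Sbb^2$ that contain all $a_i$ and no $b_j$, and whose boundary crosses each edge of $H$ exactly once. A union of small discs around the $a_i$ is an example. Choose one with fewest boundary circles. If a region of $H$ met two circles, it would contain an arc between two distinct circles whose interior avoids all circles. Adding or removing a band along this arc would merge them. So each region meets exactly one circle. The regions on the two sides of an edge meet the same circle, and hence there is only one circle $\gamma$.

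Traverse $\gamma$ with the $b_j$ on the left, and let $\sigma$ be the order in which it crosses $D$. The colouring shows that the labels of $\sigma$ form a closed walk. Each side of $\gamma$ is a disc that meets $H$ in disjoint stars. So neither partition has crossing classes in $\sigma$. Moreover, by the new pipes, $\sigma$ induces the rotators at the $u_i$, and its reverse induces those at the $v_j$. Use $\sigma$ at $u$ and its reverse at $v$. By (P1) this is a solution of the old system.
\end{proof}

{\bf Dissolving.}
Let $u$ and $u'$ be the poles of a parallel component with $\Delta\geq4$ strands. Let $d_i$ and $d_i'$ be the darts of the $i$-th strand that leave $u$ and $u'$, respectively. The steps $f=\lambda(d_i)$ and $g=\overline{\lambda(d'_i)}$ have the same vector by (L1). In every solution they have the same tail and the same head, because $d_i$ and the reverse of $d_i'$ have the same regions on their left and on their right. Add the constraint formed by their elements, and replace the labels $g,\bar g$ by $f,\bar f$ throughout $L$. (If $g=\bar f$, then $f$ is a loop and nothing changes.) By (R3) this does not change the solutions. After doing this for each $i$, we have $\lambda(d_i')=\overline{\lambda(d_i)}$ for all $i$.

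Now remove $u$, $u'$ and the strands that are single edges. Close up every other strand with a new vertex of degree two that receives $d_i$ and $d_i'$. There are two cases.
\begin{enumerate}[label=(\alph*)]
\item There are distinct pipes $uv$ and $u'v'$. Replace them by a pipe $vv'$ that matches the partner of $d_i$ with the partner of $d_i'$.
\item The poles form a pipe, which matches $d_i$ with $d'_{\pi(i)}$ for some permutation $\pi$. If the cycles of $\pi$ do not all have the same length, \emph{reject}. Otherwise remove the pipe, and add the set of elements that label the $d_i$ as a constraint.
\end{enumerate}

\begin{lem}
If dissolving rejects, then there is no solution. Otherwise it gives an equivalent link system.
\end{lem}

\begin{proof}
By (P2), a rotation system of the parallel component is planar if and only if it is planar on each closed-up strand and the strands have reverse orders at $u$ and $u'$. The labels at each new vertex are reverse, so they always form a closed walk.

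In case (a), the rotators at $u$ and $u'$ are determined by those at $v$ and $v'$, and they give closed walks by (L2). They are reverse to each other exactly when the new pipe is satisfied.

In case (b), we have $\lambda(d_{\pi(i)})=\lambda(d_i)$ by (L2). What is required at the poles is a $\pi$-invariant cyclic order of the strands whose labels form a closed walk. If there is one, then $\pi$ acts on it as a rotation, so its cycles have equal length, and the labels are connected. Conversely, suppose that all cycles have length $r$ and that the labels are connected. Pick one strand from each cycle. By (L1), $r$ times the sum of their labels is zero, so this sum is zero. By (R3) they can be arranged in a sequence $s$ that gives a closed walk. Then $s,\pi(s),\dots,\pi^{r-1}(s)$ is a cyclic order as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{construct}]
Start with the link system of $C$. While $L$ has maximum degree $\Delta\geq4$, take a pipe of degree $\Delta$. If both ends are cutvertices, join. Otherwise stretch or dissolve, according to Lemma~\ref{dichotomy}. On rejection, output the current $\phi$ and $\Xcal$ with $\Acal=\emptyset$.

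\begin{sublem}
This process ends after at most $6|F|$ operations.
\end{sublem}

\begin{proof}
Give a pipe of degree $t\geq4$ the weight $2t-7$ if both ends are cutvertices, and $t-3$ otherwise. Pipes of smaller degree have weight zero. The initial total weight is at most $6|F|$. No operation turns a surviving vertex into a cutvertex, so the weights of surviving pipes do not increase.

In stretching, $u_1$ and $u_2$ are not cutvertices. So weight $\Delta-3$ is replaced by $(|A|-2)+(\Delta-|A|-2)=\Delta-4$. In joining, no $u_i$ or $v_j$ is a cutvertex. As $m\geq2$, we have $\sum_i\max(|A_i|-3,0)\leq\Delta-4$, and likewise for the $B_j$. So weight $2\Delta-7$ is replaced by at most $2\Delta-8$. In dissolving, the poles are not cutvertices. So either weight $2\Delta-6$ is replaced by at most $2\Delta-7$, or weight $\Delta-3$ is removed. In all cases the total weight drops.
\end{proof}

The maximum degree never increases. So each operation adds $O(|F|)$ edges and constraints, and at most one vector, which is a signed sum of at most $|F|$ earlier ones. Hence the process takes polynomial time.

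Now $L$ has maximum degree at most three. Fix a reference rotator at each vertex $u$, and let a variable $x_u\in\Fbb_2$ be $0$ if this rotator is used and $1$ if its reverse is used. Each pipe of degree three is a linear equation in these variables, and smaller pipes impose nothing.

Planarity is a system of linear equations too. To see this, repeatedly delete bridges, discard components without vertices of degree three, suppress vertices of degree two, and split at bonds of size two as in (P2). Each remaining component is cubic and 3-edge-connected, so it is 3-connected or consists of three parallel edges. By (P3) it has no planar rotation system or two reverse ones. Either way they form an affine space, which a planarity test finds.

It remains to express that the rotation system follows $G$. Let $f_1,\dots,f_r$ be the labels of the reference rotator at $u$, with indices modulo $r$. Add new loops $\ell_1,\dots,\ell_r$ and the constraints $\{\ell_i,f_i\}$ and $\{\ell_i,f_{i+1}\}$. Require that $\ell_i$ sits at the head of $f_i$ and the tail of $f_{i+1}$ if $x_u=0$, and at the tail of $f_i$ and the head of $f_{i+1}$ if $x_u=1$. The loops can be placed in this way if and only if the chosen rotator gives a closed walk. For a label that is a loop, the requirement is just the constraint. For any other label, it says that the bit of a pin equals $x_u$ or $1+x_u$. Eliminating the variables $x_u$ from all these equations gives $\Acal$.
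\end{proof}

\section{Controlling pins through linear equations}\label{solve}

We prove Lemma~\ref{affine} in three steps. A \emph{block} of $\phi$ is a component of its matroid that is not a loop. Blocks are connected in every realisation.

\subsection*{Reducing to one block}

Suppose that there are at least two blocks, and let $K$ be one of them. As long as some constraint $X\not\subseteq K$ meets $K$ and $K\cup X$ is disjoint from some block, add to $K$ the set $X$ and all blocks that meet it. At the end, $K$ is a union of blocks and loops that is connected in every admissible realisation, and $K'=U\setminus K$ contains a block $B$. Call a constraint \emph{mixed} if it meets both $K$ and $K'$. Since the process has stopped, every mixed constraint meets $B$.

We form two smaller instances. The first consists of $K$ and a new loop $\ell$. Its constraints are those contained in $K$, and the sets $(X\cap K)\cup\{\ell\}$ for mixed $X$. The second is defined in the same way from $K'$ and a new loop $\ell'$.

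Given admissible realisations of both, identify the vertices that carry $\ell$ and $\ell'$ and delete these loops. The result is an admissible realisation of $\phi$. Conversely, let $G$ be an admissible realisation of $\phi$. As $K$ is a union of components of the matroid, $G/K'$ and $G/K$ realise the restrictions of $\phi$ to $K$ and $K'$. Place $\ell$ at the vertex of $G/K'$ to which $B$ is contracted, and $\ell'$ at the vertex of $G/K$ to which $K$ is contracted. Both realisations are admissible, because mixed constraints meet $B$ and $K$.

In both directions, pins that are not mixed keep their bits. A mixed pin has its non-loop $g$ in $B$, and its bit is that of the pin $\{\ell',g\}$. So $\Bits(\phi,\Xcal)$ is the image of the product of the two smaller sets of bit vectors under an explicit linear map. Neither instance has more elements or constraints than the original, and each block goes to exactly one of them. So the recursion has polynomial size, and we may assume that there is at most one block.

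If there is no block, then there are no pins and nothing to prove. So let there be exactly one. If a constraint consists of loops only, identify these loops and drop the constraint. Now for each constraint $X$ the set $X^\circ$ of its non-loops is nonempty. The set $X$ is connected if and only if $X^\circ$ is connected and all loops of $X$ sit at vertices of $X^\circ$.

Finding a realisation of a configuration, if there is one, is the recognition problem for network matrices, which is solvable in polynomial time \cite[Section~20.1]{Schrijver}. If there is none, then $\Bits(\phi,\Xcal)$ is empty. Otherwise let $G_0$ be a realisation of the block; it need not be admissible.

\subsection*{Adding edges at 2-separators}

\begin{sublem}\label{chord}
Suppose that $G_0$ has a 2-separator whose vertices are not adjacent. Then in polynomial time we can add an element to the block, not parallel to any other, such that the rank and $\Bits(\phi,\Xcal)$ are unchanged and there still is a realisation.
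\end{sublem}

\begin{proof}
Each side of the separation is a chain of graph blocks between the two separating vertices. So $G_0$ is a \emph{necklace} of \emph{beads} $D_1,\dots,D_n$: each bead is a connected restriction of the matroid and has two \emph{poles}, its entry and its exit, and the exit of each bead is glued to the entry of the next, cyclically. Let $Z$ be a cycle that runs round the necklace, and let $w_i$ be the sum of its part in $D_i$.

We claim that every realisation $G$ of the block is a necklace of the edge sets $D_i$ in some cyclic order, in which walks from the entry to the exit of $D_i$ have sum $w_i$. Indeed, each $D_i$ is connected in $G$, so the numbers of vertices of $G$ and of the beads are determined by ranks. Hence, as for $G_0$, the incidence graph of beads and vertices of $G$ has equally many edges and nodes. It is connected, so it has a unique cycle. As $G$ has no cutvertex, this cycle contains all beads. Thus $G$ is a necklace. The steps of $Z$ have sum zero, so they form a consistently directed cycle of $G$ as well. It meets all beads, so it runs round the necklace. This proves the claim.

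The circulations of a necklace are the flows that send the same amount through every bead. So regluing the beads in any other cyclic order gives a realisation again.

We shall find a set $J$ of indices such that every vector of $\Bits(\phi,\Xcal)$ is attained by an admissible realisation in which $J$ is an interval of the necklace. We then add an element with vector $\sum_{i\in J}w_i$. By (R2) this does not change $\Bits(\phi,\Xcal)$. If $n\leq3$, one side of the separation is a single bead, and we let $J$ consist of its index. The new edge then joins the two separating vertices. For $n\geq4$ we will have $2\leq|J|\leq n-2$. In a realisation in which $J$ is an interval, the new edge then joins two poles that lie in no common bead. In both cases it is not a loop and not parallel to another element.

So let $n\geq4$. Let $\Ycal$ consist of the sets $X^\circ$ for all constraints $X$, and the sets $X_1^\circ\cup X_2^\circ$ for all pairs of constraints that share a loop. They are connected in every admissible realisation. For $Y\in\Ycal$, let $S(Y)$ be the set of those $i$ for which $Y$ meets $D_i$. Let $I(Y)$ be the set of those $i$ for which $w_i$ is spanned by $Y\cap D_i$. In any realisation, $i\in I(Y)$ means that $Y\cap D_i$ contains a path between the poles of $D_i$. Call $Y$ \emph{narrow} if $|S(Y)|=1$, and \emph{wide} if $|I(Y)|\geq n-1$.

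First suppose that some $Y$ is neither narrow nor wide. If $Y$ is connected, then $I(Y)$ is an interval, and every other bead met by $Y$ is next to that interval. If $I(Y)$ is empty, this means that $Y$ meets exactly two beads and they are consecutive. Put $J=I(Y)$ if $|I(Y)|\geq2$. Otherwise take any $J$ of size two with $I(Y)\subseteq J\subseteq S(Y)$. Then $J$ is an interval in every admissible realisation.

Now suppose that all sets in $\Ycal$ are narrow or wide. Then for each loop $\ell$, all narrow sets $X^\circ$ with $\ell\in X$ lie in the same bead; otherwise the union of two of them would be neither narrow nor wide. Given an admissible realisation, reglue its beads in any order. Move each loop along with the bead just described, or place it at any pole if there is no such bead. Constraints with narrow $X^\circ$ stay connected, and pins, which are among them, keep their bits. A wide set still connects all poles, and each of its edges is still joined to a pole within the set. So it stays connected. It covers the same vertices of each bead as before, so it still carries its loops. Hence every order is possible, and we may take $J=\{1,2\}$.
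\end{proof}

We apply Sublemma~\ref{chord} repeatedly, each time with a realisation $G_0$ of the enlarged block. The number of vertices is fixed and the number of adjacent pairs grows. So after polynomially many rounds, the two vertices of every 2-separator of $G_0$ are adjacent.

\subsection*{The linear system}

Split $G_0$ repeatedly at 2-separators, keeping an edge between the separating vertices on both sides. This writes $G_0$ as a union of subgraphs $P_1,\dots,P_m$ with the following properties. Up to parallel edges, each $P_j$ is 3-connected, a triangle or a single edge. For $j>1$, it meets $P_1\cup\dots\cup P_{j-1}$ in exactly one edge and its two ends.

By Whitney's theorem that a 3-connected graph is determined by its cycle matroid \cite[Section~5.3]{Oxley}, the edges of $P_j$ form the same undirected graph in every realisation. Since the circulations are prescribed, their directions are all as in $G_0$ or all reversed. Conversely, reverse any of the $P_j$ and glue them along the shared edges, head to head and tail to tail. This gives a realisation, since its circulations are generated by those of the pieces. No further vertices can be identified in a realisation, as the number of vertices is fixed. So the realisations of the block are the digraphs $G_y$ for $y\in\Fbb_2^m$, where $y_j$ records whether $P_j$ is reversed.

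Let $\Lambda$ be the lattice generated by the vectors of $\phi$. We now read all vectors in $W=\Lambda/2\Lambda$. Fix a non-loop $f_0$, and call its tail the \emph{root}. The \emph{position} of a vertex in a realisation is the sum, in $W$, of a walk from the root to that vertex. For a non-loop $f$, let $t(f)$ be the position of its tail in $G_y$. If $f$ and $g$ lie in $P_j$, then $t(f)-t(g)$ depends only on the single bit $y_j$, and so is an affine function of $y$. Summing along a chain of pieces shows that each $t(f)$ is an affine function of $y$. We compute it by evaluating at zero and at the unit vectors.

Consider the following linear system over $\Fbb_2$. Its unknowns are $y$, a vector $t(\ell)\in W$ for each loop $\ell$, and a bit $\beta_{\ell,g}$ for each pin.
\begin{align}
t(f)-t(g)&\in\operatorname{span}_{\Fbb_2}\phi(X)&&\text{for all $X\in\Xcal$ and $f,g\in X$};\label{e1}\\
t(\ell)&=t(g)+\beta_{\ell,g}\,\phi(g)&&\text{for all pins $\{\ell,g\}$}.\label{e2}
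\end{align}

\begin{sublem}\label{linear}
The set $\Bits(\phi,\Xcal)$ is the projection of the solution set of this system to the unknowns $\beta$.
\end{sublem}

\begin{proof}
An admissible realisation gives a solution, with $t(\ell)$ the position of the vertex carrying $\ell$.

Conversely, take a solution and consider $G_y$. Sending $\phi(f)$ to the head of $f$ minus its tail identifies $\Lambda$ with the integer vectors on $V(G_y)$ of sum zero. So it identifies $W$ with the subsets of $V(G_y)$ of even size. Let $T(f)$ be the symmetric difference of $t(f)$ with the root. This set has odd size, and for a non-loop $f$ it consists of the tail of $f$. The span of $\phi(X)$ consists of the sets of vertices of $X^\circ$ that meet each component of $X^\circ$ evenly.

Applying \eqref{e1} to non-loops shows that all their tails lie in one component of $X^\circ$. So $X^\circ$ is connected. Applying \eqref{e1} to a loop $\ell$ and a non-loop shows that $T(\ell)$ consists of vertices of $X^\circ$, for every constraint $X$ that contains $\ell$. Being of odd size, $T(\ell)$ is nonempty, and we place $\ell$ at any of its vertices. This gives an admissible realisation. For a pin $\{\ell,g\}$, equation \eqref{e2} says that $T(\ell)$ consists of the tail of $g$ if $\beta_{\ell,g}=0$, and of its head otherwise. So the bit vector is $\beta$.
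\end{proof}

\begin{proof}[Proof of Lemma~\ref{affine}]
The first two steps reduce the lemma in polynomial time to the situation of Sublemma~\ref{linear}. A projection of the solution set of a linear system is an affine space, and Gaussian elimination finds equations for it.
\end{proof}

This completes the proofs of Theorems~\ref{main} and~\ref{alg}.

\section{Concluding remarks}\label{concluding}

We finish by examining the limits of our statements. First, parity conditions cannot be replaced by connectivity constraints on the dual matroid, even for complexes that have a thickening.

\begin{eg}\label{tripod}
Take two disjoint tripods in a 2-sphere $T$, and number the legs of both anticlockwise. Let $Y$ be a further numbered tripod, and glue the two ends of $Y\times[0,1]$ to the first two, respecting the numbers. Let $C$ be a triangulation of the result. It has fundamental group $\Zbb$, and it embeds in $T\times\Sbb^1$ by following an isotopy from one tripod to the other. In its dual matroid the faces of $T$ are parallel and all other faces are loops. Placing all loops at one vertex gives a graph in which \emph{every} nonempty edge set is connected.

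Yet $C$ embeds in no homology sphere. There $T$ would separate, so $Y\times(0,1)$ would lie on one side of it. By orientability the two tripods would then have opposite cyclic orders in $T$.
\end{eg}

Secondly, characteristic two is exceptional in Theorem~\ref{local}.

\begin{eg}\label{rp2}
In the $\Fbb_2$-dual matroid of a triangulated projective plane, all faces are parallel. So this matroid is graphic. The link graphs are cycles, so the complex is $\Fbb_2$-local with 2-connected links. By Corollary~\ref{coeff} it embeds in no $\Fbb_2$-homology sphere.
\end{eg}

Finally, we obtain embeddings in $\Sbb^3$ only for free fundamental groups. Some restriction is unavoidable for an efficient criterion, unless $\mathrm P=\mathrm{NP}$.

\begin{prop}\label{hard}
For every field $k$, it is NP-hard to decide whether a $k$-local complex with graphic $k$-dual matroid embeds in $\Sbb^3$.
\end{prop}

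\begin{proof}
By \cite{MRST}, it is NP-hard to decide whether a triangulated compact connected orientable 3-manifold $N$ embeds in $\Sbb^3$. Let $C$ be the 2-skeleton of its second barycentric subdivision. The link graphs triangulate spheres, or discs without chords, so they are 3-connected. Thus $C$ has only one planar rotation system up to reversal, and its regular neighbourhood in any orientable 3-manifold is $N$ with a ball removed from each tetrahedron. By Alexander's theorem that spheres in $\Sbb^3$ bound balls on both sides, $C$ embeds in $\Sbb^3$ if and only if $N$ does.

By Theorem~\ref{alg} we can discard in polynomial time the instances in which $C$ embeds in no $k$-homology sphere. In the other instances, the dual matroid is the cycle matroid of the dual graph of such an embedding. Each boundary component of the neighbourhood separates the homology sphere, so distinct regions of a link graph $L(v)$ lie in distinct components of the complement of $C$. Hence $F_v$ forms the plane dual of $L(v)$ in the dual graph, and $C$ is $k$-local.
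\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bing} R.~H. Bing. An alternative proof that 3-manifolds can be triangulated. \emph{Ann. of Math.} 69 (1959), 37--65.

\bibitem{BFR} T.~Bl\"asius, S.~D. Fink and I.~Rutter. Synchronized planarity with applications to constrained planarity problems. arXiv:2007.15362.

\bibitem{revisited} J.~Carmesin. Dual matroids of 2-complexes -- revisited. arXiv:2210.15594.

\bibitem{memoir} J.~Carmesin. Embedding simply connected 2-complexes in 3-space. \emph{Mem. Amer. Math. Soc.} 319 (2026). arXiv:2309.15504.

\bibitem{IV} J.~Carmesin. Embedding simply connected 2-complexes in 3-space -- IV. Dual matroids. arXiv:1709.04652.

\bibitem{FT} R.~Fulek and C.~D. T\'oth. Atomic embeddability, clustered planarity, and thickenability. arXiv:1907.13086.

\bibitem{GG} J.~Geelen and B.~Gerards. Characterizing graphic matroids by a system of linear equations. \emph{J. Combin. Theory Ser. B} 103 (2013), 642--646.

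\bibitem{Hempel} J.~Hempel. \emph{3-Manifolds}. Princeton University Press, 1976.

\bibitem{KB} R.~Kannan and A.~Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM J. Comput.} 8 (1979), 499--507.

\bibitem{MSTW} J.~Matou\v{s}ek, E.~Sedgwick, M.~Tancer and U.~Wagner. Embeddability in the 3-sphere is decidable. \emph{J. ACM} 65 (2018), Article 5.

\bibitem{MRST} A.~de Mesmay, Y.~Rieck, E.~Sedgwick and M.~Tancer. Embeddability in $\mathbb R^3$ is NP-hard. arXiv:1708.07734.

\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{MorganTian} J.~Morgan and G.~Tian. \emph{Ricci Flow and the Poincar\'e Conjecture}. American Mathematical Society, 2007.

\bibitem{Neuwirth} L.~Neuwirth. An algorithm for the construction of 3-manifolds from 2-complexes. \emph{Proc. Cambridge Philos. Soc.} 64 (1968).

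\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.

\bibitem{Schrijver} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Skopenkov} A.~Skopenkov. A generalization of Neuwirth's theorem on thickening 2-dimensional polyhedra. \emph{Math. Notes} 58 (1995).

\bibitem{Tonkonog} D.~Tonkonog. Embedding 3-manifolds with boundary into closed 3-manifolds. \emph{Topology Appl.} 158 (2011). arXiv:1003.3029.

\bibitem{Turner} W.~J. Turner. Graphic matroids with connectivity constraints. arXiv:2611.01841.

\bibitem{Whitney} H.~Whitney. Non-separable and planar graphs. \emph{Trans. Amer. Math. Soc.} 34 (1932), 339--362.

\end{thebibliography}

\end{document}
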